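\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\def\id{\mathrm{id}}
\def\supp{\operatorname{supp}}
\def\vol{\mathrm{vol}}
\def\Diff{\mathrm{Diff}}
\def\Loc{\mathbf{Loc}}
\def\Cau{\mathbf{Cau}}
\def\Hilb{\mathbf{Hilb}}
\def\PHilb{\mathbf{PHilb}}
\def\Bord{\mathbf{Bord}}
\def\MBord{\widetilde{\mathbf{Bord}}}
\def\AAA{\mathfrak{A}}
\def\FFF{\mathfrak{F}}
\def\HH{\mathcal{H}}
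\def\St{\mathcal{S}}
\def\FF{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\NN{\mathcal{N}}
\def\Lie{\mathscr{L}}
\def\gg{\mathfrak{g}}
\def\mm{\mathfrak{m}}
\def\Zb{\overline{Z}}
\def\Ub{\overline{U}}
\def\eps{\varepsilon}
\def\sk{\vspace{2mm}}

\title{Gravitational anomalies and the Schr\"odinger picture\\ in algebraic quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when an algebraic quantum field theory in $m$ spacetime dimensions gives a smooth Hilbert space valued functorial field theory on globally hyperbolic bordisms between closed Cauchy surfaces. Suppose that time evolution is smoothly implemented by unitaries up to phases. Then the phases can be chosen functorially if and only if the theory has a covariant stress-energy tensor, not assumed to be conserved, and a single invariant polynomial on the Lorentz algebra vanishes. This polynomial is automatically zero unless $m\equiv 2 \bmod 4$. The bordisms carry a discrete marking, and the obstructions to forgetting it are topological. The result is non-perturbative and does not use a Lagrangian. It is illustrated by the free scalar field and by chiral conformal fields.
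\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Relativistic quantum field theory (QFT) has been axiomatized in both pictures of quantum theory. Algebraic QFT (AQFT) \cite{HK,BFV} uses the Heisenberg picture and attaches an algebra of observables to each globally hyperbolic spacetime. Functorial field theory (FFT) in the sense of Atiyah and Segal \cite{Atiyah,Segal} uses the Schr\"odinger picture. It attaches a Hilbert space to each closed hypersurface and an operator to each bordism, so that gluing becomes composition. How to pass from one description to the other is a basic question, see e.g.\ \cite{Schreiber,JF,KS}.
\sk

Bunk, MacManus and Schenkel \cite{BMS1} constructed a category of globally hyperbolic Lorentzian bordisms and showed that every AQFT defines an FFT on it. In \cite{BMS2} they extended this to an equivalence which includes spatial locality. Their FFTs take values in algebras, so both sides of these results are in the Heisenberg picture. They point out that inequivalent representations stand in the way of a Schr\"odinger picture, and they expect physically relevant FFTs with state spaces to be difficult to find.
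\sk

For closed Cauchy surfaces the problem of representations is often harmless. For instance, all pure quasifree Hadamard states of the free scalar field then lie in one Fock representation \cite{Wald94}. This representation depends on the metric near the Cauchy surface, as it must in view of \cite{TV}. Every bordism is implemented by a unitary, but only up to a phase. What is missing is a choice of all these phases which respects isometries and gluing along arbitrary Cauchy surfaces. In physics terms one asks for a generally covariant, non-perturbative effective action, and the obstruction is a gravitational anomaly.
\sk

The goal of this paper is to solve this problem in a model-independent way. We fix a closed connected oriented manifold $\Sigma$ of dimension $m-1\geq 1$. The input is a \emph{smooth projective theory} (Definition \ref{def:proj}), i.e.\ a theory whose time evolution on spacetimes with Cauchy surface $\Sigma$ is smoothly implemented up to phases. A \emph{Schr\"odinger picture} (Definition \ref{def:Sch}) is a smooth functorial choice of the phases. It is defined on the bordisms of \cite{BMS1} endowed with a \emph{marking}, a discrete datum which keeps track of the homotopy of the diffeomorphism group of $\Sigma$. Our main result, Theorem \ref{theo:main}, says the following.
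\begin{quote}
\emph{A smooth projective theory has a Schr\"odinger picture if and only if it has a stress-energy tensor and its anomaly polynomial $P$ vanishes. Here $P$ is an invariant polynomial of degree $\frac m2+1$ on $\mathfrak{so}(1,m-1)$ which does not depend on the choice of stress-energy tensor. It is zero whenever $m\not\equiv 2\bmod 4$.}
\end{quote}
The stress-energy tensor is only required to be covariant and smooth and to generate the response to changes of the metric. These are versions of Wald's axioms \cite{Wald77}, with conservation omitted. Thus in four dimensions a stress-energy tensor is all that is needed. We also classify the Schr\"odinger pictures, and we show in Proposition \ref{prop:descent} that the obstructions to forgetting the marking lie in $\mathrm{Hom}(\pi_1\Diff(\Sigma),U(1))$ and $H^2(\pi_0\Diff(\Sigma);U(1))$. For $\Sigma=S^3$ they vanish if the Einstein universe has a rotation invariant vector state. In this case one obtains a unitary FFT on the bordism category of \cite{BMS1} itself.
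\sk

The proof has three parts. A stress-energy tensor defines a connection on the circle bundle of implementers, and we first deduce from causality alone that its curvature is local and generally covariant. We then show by a scaling argument that any such curvature, which need not be a differential expression, is cohomologous to one. This reduces the obstruction to invariant polynomials. Finally, we integrate a flat connection to a functor on bordisms.
\sk

Let us compare with earlier work. That perturbative gravitational anomalies occur only for $m\equiv 2\bmod 4$ was found by Alvarez-Gaum\'e and Witten \cite{AGW}. Their classification among differential expressions is due to \cite{BZ,BDK,BBH}, see also \cite{Anderson,Ferreiro}. The second half of our appendix is a version of this known descent argument. In AQFT, the curvature that we study appears as the obstruction to perturbative agreement in the work of Hollands and Wald \cite{HW05} and of Zahn \cite{Zahn}. The closest non-perturbative result known to us is due to Buchholz and Fredenhagen \cite{BF}. They fix phases which satisfy causal factorization for the free scalar field under perturbations of Minkowski spacetime, without imposing diffeomorphism invariance. The view of anomalies as projectivity is emphasized in \cite{Segal,Freed}, and our markings play a role similar to Segal's riggings. We also use the spacetime deformation technique of \cite{FNW,Fewster}, and scaling was used to obtain polynomial counterterms in \cite{HW01,KhM}. What is new here is the derivation of locality and of finite order from causality and smoothness, for an arbitrary theory, and the resulting criterion for the existence of a Lorentzian FFT.
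\sk

We do not prove that every AQFT is smoothly implementable or has a stress-energy tensor. Both properties are necessary for a smooth Schr\"odinger picture. We also do not treat non-compact Cauchy surfaces or spin structures, and we compute the topological obstructions only in special cases.
\sk

The paper is organized as follows. Section \ref{sec:prelim} fixes our conventions and introduces projective theories and stress-energy tensors. Section \ref{sec:bord} defines marked bordisms and Schr\"odinger pictures. The main results are proven in Section \ref{sec:comparison}. Section \ref{sec:example} treats the free scalar field, and also a chiral field which shows that the restriction on $m$ cannot be dropped. Appendix \ref{app:local} contains the cohomological computation.

\section{\label{sec:prelim}Preliminaries}

\subsection{Lorentzian geometry}
As in \cite{BMS1}, $\Loc_m$ is the category of oriented and time-oriented globally hyperbolic $m$-manifolds and of isometric embeddings with open, causally convex image. A morphism is \emph{Cauchy} if its image contains a Cauchy surface, and the image is then called a \emph{Cauchy region}. All Cauchy surfaces will be smooth and spacelike. Diffeomorphisms preserve orientations, and isometries also preserve time-orientations, unless stated otherwise. In particular, $\Diff(\Sigma)$ is the group of orientation preserving diffeomorphisms. We denote by $\Cau_\Sigma$ the category of spacetimes with Cauchy surfaces diffeomorphic to $\Sigma$ and their Cauchy morphisms.
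\sk

A \emph{temporal function} is a smooth function with timelike gradient which increases to the future. We use two theorems of Bernal and S\'anchez \cite{BS05,BS06}. Every globally hyperbolic spacetime has a temporal function onto $\bbR$ whose level sets are Cauchy surfaces. Every compact acausal spacelike hypersurface with boundary is contained in a Cauchy surface.
\sk

Let $I\subseteq\bbR$ be an open interval. We call a metric on $I\times \Sigma$ an \emph{ADM metric} if $t$ is temporal, i.e.\ if
\begin{flalign}\label{eqn:ADM}
g\,=\,-\nu^2\,\dd t^2+k_{ij}\,(\dd x^i+\beta^i\,\dd t)\,(\dd x^j+\beta^j\,\dd t)
\end{flalign}
with $\nu>0$ and $k$ positive definite. The triples $(\nu,\beta,k)$ form a convex set. Because $\Sigma$ is compact, every ADM metric is globally hyperbolic and its slices are Cauchy surfaces. In particular, small Gaussian collars of Cauchy surfaces are Cauchy regions, and small perturbations of $M\in\Cau_\Sigma$ supported in a given compact set are globally hyperbolic.

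\begin{defi}\label{def:deformation}
A \emph{deformation} of $M\in\Cau_\Sigma$ is a smooth family $(g_p)_{p\in B}$ of time-oriented globally hyperbolic metrics on $M$, parametrized by a finite-dimensional manifold $B$, which agree with the given metric and time-orientation outside a compact set $K$. We write $M_p$ for the resulting spacetimes and put $M^{\mp}:=M\setminus J^\pm(K)$.
\end{defi}
The inclusions $j_p^\pm:M^\pm\to M_p$ are Cauchy morphisms. A Cauchy morphism $f:M\to M'$ pushes a deformation of $M$ forward to one of $M'$, it remains Cauchy for every $p$, and $f(M^\pm)\subseteq M'^{\pm}$. These facts underlie relative Cauchy evolution, see \cite[Section 4]{BFV} and \cite[Section 3]{FV}.
\sk

Smooth families of test sections are supported in a fixed compact set. We call a map smooth if it is smooth along smooth finite-dimensional families. On open subsets of Fr\'echet spaces, such maps have linear derivatives which obey the chain rule, and smooth linear functionals are continuous \cite[Chapter I]{KM}. We write $\delta_h$ for the derivative with respect to the metric in the direction $h$.

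\subsection{Projective theories and stress-energy tensors}
Let $\Hilb$ be the groupoid of non-zero Hilbert spaces and unitaries, and let $\PHilb$ be its quotient by phases. Inner products are antilinear in the first argument. Given a functor $\Zb:\Cau_\Sigma\to\PHilb$, $M\mapsto \HH_M$, every deformation has an \emph{evolution}
\begin{flalign}
\Ub_p\,:=\,\Zb(j_p^+)^{-1}\,\Zb(j_p^-)\,:\,\HH_{M^-}\longrightarrow\HH_{M^+}\quad.
\end{flalign}

\begin{defi}\label{def:proj}
A \emph{smooth projective theory} is a functor $\Zb:\Cau_\Sigma\to\PHilb$ together with non-empty sets $\St_M$ of rays in $\HH_M$, subject to the following conditions:
\begin{itemize}
\item[(1)] Every Cauchy morphism $f:M\to M'$ maps $\St_M$ onto $\St_{M'}$.
\item[(2)] Locally on $B$, the evolution of every deformation has unitary representatives $U_p$ such that $p\mapsto U_p\Omega$ is smooth for all unit vectors $\Omega$ whose ray is in $\St_{M^-}$.
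\end{itemize}
\end{defi}
We call such representatives \emph{smooth}. Any two of them differ by a smooth phase, so the representatives of $\Ub_p$ form a smooth principal $U(1)$-bundle over $B$.

\begin{ex}\label{ex:AQFT}
Let $\AAA$ be an AQFT satisfying the time-slice axiom. Suppose that we are given irreducible representations $\pi_M$ of $\AAA(M)$, for $M\in\Cau_\Sigma$, such that $\pi_{M'}\circ\AAA(f)$ is equivalent to $\pi_M$ for all Cauchy morphisms $f:M\to M'$. By Schur's lemma, the intertwiners define a functor $\Zb$. Such representations exist, for example, if $\AAA$ takes values in von Neumann algebras and these $\AAA(M)$ are type I factors. The evolution implements relative Cauchy evolution, and $\St_M$ plays the role of a class of Hadamard states.
\end{ex}

\begin{defi}\label{def:T}
A \emph{stress-energy tensor} for a smooth projective theory assigns to each $\omega\in\St_M$ a real linear functional $T_\omega$ on compactly supported symmetric covariant $2$-tensors. For a deformation and $\omega\in\St_{M^-}$, let $\omega_p\in\St_{M_p}$ be the image of $\omega$ under $j_p^-$. We require:
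\begin{itemize}
\item[(1)] \emph{Covariance:} $T_{f\omega}(f_\ast h)=T_\omega(h)$ for all Cauchy morphisms $f$.
\item[(2)] \emph{Smoothness:} $p\mapsto T_{\omega_p}(h_p)$ is smooth for every smooth family $h_p$ of test tensors.
\item[(3)] \emph{Action principle:} For smooth representatives $U$, the real $1$-form
\begin{flalign}\label{eqn:theta}
\theta_U\,:=\,-\ii\,\big\langle U\Omega,\dd (U\Omega)\big\rangle-T_{\omega_p}(\dd g_p)\,\in\,\Omega^1(B)
\end{flalign}
is independent of $\omega$. Here $\Omega$ is a unit vector in the ray $\omega$.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:theta}
The action principle is a domain-free way to say that $U^\ast\dd U=\ii\,T(\dd g)$ up to a multiple of the identity. (We absorb the usual factor $\pm\frac12$ into $T$.) Since $\theta_{e^{\ii\varphi}U}=\theta_U+\dd\varphi$, the forms $\theta_U$ define a connection. We call $U$ \emph{horizontal} if $\theta_U=0$. The connection does not change when $K$ is enlarged or the deformation is pushed forward along a Cauchy morphism. Indeed, this multiplies $U_p$ by constant unitaries, and $T$ is covariant.
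\end{rem}

\section{\label{sec:bord}The marked Lorentzian bordism category}
Let $\Bord_\Sigma$ be the full subcategory of the truncated bordism category $\tau(\mathcal{LB}\mathsf{ord}_m)$ of \cite{BMS1} on the pairs $(M,S)$, where $M\in\Cau_\Sigma$ and $S\subset M$ is a Cauchy surface. A morphism $W:(M_0,S_0)\to(M_1,S_1)$ is represented by a spacetime $N$ and Cauchy morphisms $i_0,i_1$ from collars of $S_0,S_1$ to $N$, such that $i_1(S_1)\subset J^+(i_0(S_0))$. Only the germ of $N$ along the slab between the two surfaces matters, up to isometries compatible with the germs of $i_0$ and $i_1$. We identify $S_0$ and $S_1$ with their images. We call $W$ \emph{strict} if these are disjoint. A composite is strict as soon as one of its factors is.
\sk

The construction of the underlying FFT $\FFF_\AAA$ in \cite[Section 4]{BMS1} only uses that Cauchy morphisms are sent to isomorphisms. It therefore turns $\Zb$ into a functor $\Zb:\Bord_\Sigma\to\PHilb$ with $\Zb(M,S)=\HH_M$. We write $L(W)$ for the $U(1)$-torsor of unitaries in the class $\Zb(W)$. In the situation of Example \ref{ex:AQFT}, these are the unitaries which implement $\FFF_\AAA(W)$.

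\paragraph{Markings:} A \emph{marked object} is a triple $x=(M,S,\phi)$ with a diffeomorphism $\phi:\Sigma\to S$. Let $W$ be a bordism between marked objects and let $Y$ be a future directed timelike vector field on $N$. Following the flow lines of $Y$ gives a diffeomorphism $S_0\to S_1$, which $\phi_0$ and $\phi_1$ identify with an element $\mu_Y\in\Diff(\Sigma)$. A \emph{marking} of $W$ is a homotopy class of paths in $\Diff(\Sigma)$ from $\id$ to $\mu_Y$. The admissible $Y$ form a convex set, so this notion does not depend on $Y$. For the same reason, markings can be carried along deformations supported between $S_0$ and $S_1$.
\sk

Marked bordisms compose by pointwise composition of paths and form a category $\MBord_\Sigma$. If a bordism admits a marking, then its markings form a torsor over $\pi_1\Diff(\Sigma)$. Every $f\in\Diff(\Sigma)$ acts on $\MBord_\Sigma$ by \emph{relabeling}, which replaces $\phi$ by $\phi f$ and conjugates all paths by $f$.

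\paragraph{Presentations:} Let $W$ be a strict marked bordism and $\ell>0$. A \emph{presentation} of length $\ell$ is a diffeomorphism $\Phi$ from a neighborhood of $[0,\ell]\times\Sigma$ onto a neighborhood of the slab, with three properties. The pulled back metric is an ADM metric. Near $t=0$ and $t=\ell$, the map $\Phi$ is given by the Gaussian normal coordinates of $\phi_0$ and $\phi_1$. The path $\mu_t$, defined by requiring that $\Phi(0,z)$ and $\Phi(t,\mu_t(z))$ lie on the same flow line of $Y$, represents the marking.

\begin{lem}\label{lem:presentation}
Every strict marked bordism has presentations of every length. Any two of the same length are joined by a smooth path of presentations which is constant near $t=0$ and $t=\ell$. Between any two marked objects there exists a strict marked bordism.
\end{lem}
\begin{proof}
Let $t_0,t_1$ be the Gaussian time functions of $S_0,S_1$. Call a temporal function $\tau$ near the slab admissible if $\tau=t_0$ near $S_0$ and $\tau=\ell+t_1$ near $S_1$. Such functions form a convex set.

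To construct one, let $\tau'$ be a temporal function from the open slab onto $\bbR$ whose level sets are Cauchy surfaces. For small $\eps>0$, choose a function $\rho$ with $\rho(s)=s$ near $0$, with $\rho'(s)>0$ for $s<\eps$, and with constant value $e<\ell/2$ for $s\geq\eps$. Choose a non-decreasing function $\kappa$ which equals $e$ near $-\infty$ and $\ell-e$ near $+\infty$, such that $\kappa'(\tau')>0$ outside the two collars of width $\eps/2$. Then $\tau=\rho(t_0)+\kappa(\tau')-\rho(-t_1)$, with each term extended by constants, is admissible.

Fix $Y$ equal to the Gaussian normal field near $S_0$ and $S_1$. Presentations then correspond bijectively to pairs $(\tau,\mu)$, where $\tau$ is admissible and $\mu$ is a smooth path which represents the marking and is constant near its ends. Namely, $\Phi(t,\mu_t(z))$ is the point with $\tau=t$ on the flow line through $\phi_0(z)$. This proves the first two claims. For the last one, interpolate between the Gaussian forms of the two metrics in the variables \eqref{eqn:ADM}.
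\end{proof}

\begin{defi}\label{def:Sch}
A \emph{lift} of $\Zb$ is a functor $Z:\MBord_\Sigma\to\Hilb$ with $Z(M,S,\phi)=\HH_M$ and $Z(W)\in L(W)$. Two lifts are \emph{equivalent} if they are related by a natural isomorphism whose components are phases. A lift is a \emph{Schr\"odinger picture} if it has the following properties:
\begin{itemize}
\item[(1)] For every deformation $W_p$ of a marked bordism, supported strictly between its two Cauchy surfaces, the unitaries $Z(W_p)$ are smooth representatives of the evolution.
\item[(2)] Relabeling by any $f\in\Diff(\Sigma)$ turns $Z$ into an equivalent lift.
\end{itemize}
\end{defi}
In (1) we suppress the constant unitaries which identify $\HH_{M_0}$ and $\HH_{M_1}$ with $\HH_{N^-}$ and $\HH_{N^+}$. Property (2) is automatic for lifts that factor through $\Bord_\Sigma$.

\section{\label{sec:comparison}Comparison theorems between the two pictures}
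Throughout this section we fix a smooth projective theory. We first associate a cohomology class to a stress-energy tensor $T$.

\begin{constr}\label{constr:anomaly}
Let $M\in\Cau_\Sigma$ and let $K\subset M$ be compact. For small tensors $h$ supported in $K$, fix the phase of the evolution $U_h$ for $g+h$ by $\langle U_0\Omega,U_h\Omega\rangle>0$. Then \eqref{eqn:theta} is a smooth $1$-form on a neighborhood of $0$ in the Fr\'echet space of such tensors. Its exterior derivative at $0$ is an antisymmetric bilinear form $F_M(h,k)$, which is independent of all choices. By the chain rule, every deformation satisfies
\begin{flalign}\label{eqn:F}
\dd\theta_U(\partial_i,\partial_j)\,=\,F_{M_p}(\partial_ig_p,\partial_jg_p)\quad.
\end{flalign}
Next, let $\xi$ be a compactly supported vector field with flow $\psi_s$, and consider the deformation $\psi_s^\ast g$. The isometry $\psi_s:M_s\to M$ is the identity on $M^\pm$, so the evolution is constant. For constant $U$ we find $\theta_U(\partial_s)=-T_\omega(\Lie_\xi g)$. The action principle then shows that
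\begin{flalign}\label{eqn:a}
a_M(\xi)\,:=\,T_\omega(\Lie_\xi g)
\end{flalign}
is independent of $\omega\in\St_M$. We call $T$ \emph{anomaly-free} if $F=0$ and $a=0$. The second condition says that $T$ is conserved.
\end{constr}

\begin{lem}\label{lem:cocycle}
The functionals $F$ and $a$ are smooth along deformations and natural under Cauchy morphisms. Moreover:
\begin{itemize}
\item[(a)] $F$ is a closed $2$-form on the space of metrics, and $F(\Lie_\xi g,h)=\delta_ha(\xi)$.
\item[(b)] $F(h,k)=0$ if $h$ and $k$ have disjoint supports.
\end{itemize}
\end{lem}
\begin{proof}
Smoothness and closedness follow from \eqref{eqn:F} and \eqref{eqn:a}, and naturality follows from Remark \ref{rem:theta}. For the second identity in (a), consider the deformation $\psi_s^\ast(g+uh)$. Its evolution is independent of $s$, and we choose representatives with the same property. By covariance, $\theta(\partial_u)$ is independent of $s$ and $\theta(\partial_s)=-a_{g+uh}(\xi)$. Hence $\dd\theta(\partial_s,\partial_u)=\delta_ha(\xi)$ at the origin.
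\sk

We now prove (b). The causal relation of $M$ is closed and antisymmetric. Using a partition of unity and the antisymmetry of $F$, we may thus assume that $K_1=\supp h$ does not meet $J^+(K_2)$, where $K_2=\supp k$. The closed sets $J^-(K_1)$ and $J^+(K_2)$ are then disjoint, and no inextensible causal curve lies in one of them. So every such curve meets their causally convex complement $M^0$, which is therefore a Cauchy region.

The evolution for $g+uh+vk$ factors through $\HH_{M^0}$ as $\Ub{}^2_v\,\Ub{}^1_u$. The first factor $\Ub{}^1_u$ is computed in $M\setminus J^+(K_2)$ and the second in $M\setminus J^-(K_1)$. Choose smooth representatives $U^1_u$, $U^2_v$ and $U_{u,v}=e^{\ii\varphi(u,v)}U^2_vU^1_u$. The identity
\begin{flalign}
\big\langle U^2_vU^1_0\Omega,\,U_{u,v}\Omega\big\rangle\,=\,e^{\ii\varphi(u,v)}\,\big\langle U_0^1\Omega,U^1_u\Omega\big\rangle
\end{flalign}
shows that the phase is smooth near the origin, so we may take $\varphi=0$. By covariance, $\theta_U(\partial_u)=\theta_{U^1}(\partial_u)$. Likewise, $\theta_U(\partial_v)$ is the value of $\theta_{U^2}(\partial_v)$ computed with the vector $U^1_u\Omega$, and by the action principle it does not depend on $u$. Hence $\dd\theta_U=0$.
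\end{proof}

So far $F$ and $a$ are attached to whole spacetimes with Cauchy surface $\Sigma$. We show next that they are local.

\begin{defi}\label{def:local}
Let $q+r\geq1$. A \emph{local functional} $w\in\FF^{q,r}$ assigns to every oriented and time-oriented Lorentzian $m$-manifold $(X,g)$ a real multilinear functional $w_g(h_1,\dots,h_q;\xi_1,\dots,\xi_r)$ of compactly supported symmetric tensors $h_i$ and vector fields $\xi_j$. It is alternating in the $h_i$ and symmetric in the $\xi_j$. We require that $w$ is natural under open isometric embeddings, that it is smooth in families of metrics and arguments, and that it vanishes if the supports of the arguments have no common point.
\end{defi}
We regard $w$ as a $q$-form on the space of metrics which is polynomial in a single vector field $\xi$, and we give it degree $q+2r$. Let $\delta$ be the exterior derivative, and let $\iota$ insert $\Lie_\xi g$ into the first slot. Naturality implies $\delta\iota+\iota\delta=0$, so $\FF=\bigoplus\FF^{q,r}$ is a cochain complex with differential $\delta-\iota$. We do not assume that local functionals are given by differential expressions.

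\begin{propo}\label{prop:locality}
Let $w_M$, for $M\in\Cau_\Sigma$, be multilinear functionals of the above type. Suppose that they are natural under Cauchy morphisms, that they are smooth along deformations, and that they vanish if the supports of the arguments have no common point. Then $w$ is the restriction of a unique local functional.
\end{propo}
\begin{proof}
Suppose that $M,M'\in\Cau_\Sigma$ contain isometric neighborhoods of a point $x$, which we identify. We claim that $w_M=w_{M'}$ on arguments supported near $x$.

Choose a small compact spacelike disk $\Delta$ centered at $x$ which is acausal in both spacetimes, and extend it to Cauchy surfaces $S\subset M$ and $S'\subset M'$. By the disk theorem \cite{Palais}, after shrinking $\Delta$, there is a diffeomorphism $S\cong S'$ which is the identity on $\Delta$. Passing to Gaussian collars, we may assume that both spacetimes are $(-2\eps,2\eps)\times S$, with metrics $g=-\dd t^2+k_t$ and $g'=-\dd t^2+k'_t$, and that $k_t=k_t'$ on $\Delta$.

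Choose a smooth function $\beta:S\to[0,1]$ supported in $\Delta$ and equal to $1$ near $x$, and put $b=\eps'(2\beta-1)$. We take $0<\eps'<\eps$ so small that $|\dd b|<1$ with respect to all convex combinations of $k_t$ and $k'_t$ for $|t|\leq\eps$. Let $\lambda(t)\in[0,1]$ vanish for $t\leq-\eps'$ and be equal to $1$ for $t\geq\eps'$. Define $M''$ by the metric
\begin{flalign}
g''\,=\,-\dd t^2+(1-\lambda(t))\,k_t+\lambda(t)\,k_t'\quad.
\end{flalign}
The graphs of $\pm b$ are spacelike for all three metrics. On $\{t<b\}$ we have $g''=g$, and this set is a Cauchy region of both $M$ and $M''$. On $\{t>-b\}$ we have $g''=g'$, and this set is a Cauchy region of both $M'$ and $M''$. Both sets contain $x$, so naturality gives $w_M=w_{M''}=w_{M'}$ near $x$. This proves the claim.
\sk

Now let $x$ be a point of an arbitrary $(X,g)$. Choose coordinates in which $g(x)$ is the Minkowski metric $\eta$, and identify them with a flat chart in an ultrastatic spacetime $\bbR\times\Sigma$. For a cutoff $\chi$ of small support, equal to $1$ near $x$, the metric $\eta+\chi\,(g-\eta)$ is an ADM metric. This defines $w$ near $x$. By the claim, these local definitions agree near every point of their overlaps.

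Because of the support property, they glue uniquely, by
\begin{flalign}
w(v_1,\dots,v_l)\,=\,\sum_i w_i(\rho_iv_1,\chi_iv_2,\dots,\chi_iv_l)\quad,
\end{flalign}
where $(\rho_i)$ is a subordinate partition of unity and $\chi_i=1$ near $\supp\rho_i$. The claim also gives naturality. Smoothness holds because, locally in $p$, a smooth family $g_p$ on $X$ gives a deformation $\eta+\chi\,(g_p-\eta)$.
\end{proof}

By Lemma \ref{lem:cocycle} and Proposition \ref{prop:locality}, the sum $F+a$ is a $2$-cocycle in $\FF$.

\begin{lem}\label{lem:torsor}
If a stress-energy tensor $T$ exists, then the stress-energy tensors are precisely the $T+b$ with $b\in\FF^{1,0}$. The cocycle of $T+b$ is $F+a-(\delta-\iota)b$.
\end{lem}
\begin{proof}
Clearly $T+b$ satisfies Definition \ref{def:T}. Conversely, the action principle shows that the difference of two stress-energy tensors is independent of the state. It is smooth and natural under Cauchy morphisms, hence local by Proposition \ref{prop:locality}. Adding $b$ replaces $\theta$ by $\theta-b$ and $a$ by $a+\iota b$.
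\end{proof}

Let $G=SO_0(1,m-1)$, with Lie algebra $\gg$. Let $I_m$ be the space of $G$-invariant homogeneous polynomials of degree $\frac m2+1$ on $\gg$, with $I_m=0$ for odd $m$. The following result is proven in Appendix \ref{app:local}.

\begin{theo}\label{theo:cohomology}
There is an injective linear map $P:H^2(\FF)\to I_m$. Reversing the orientation of all manifolds changes the sign of $P$. The space $I_m$ is zero unless $m\equiv2\bmod4$, in which case it is spanned by products of traces of even powers.
\end{theo}

We call the image of $[F+a]$ the \emph{anomaly polynomial} of the theory and denote it again by $P$. By Lemma \ref{lem:torsor}, it does not depend on $T$. Our next goal is to integrate an anomaly-free stress-energy tensor to a functor.

\begin{constr}\label{constr:Z}
Let $T$ be anomaly-free. For strict marked bordisms $W,W':x\to y$, we define a $U(1)$-equivariant map $\Pi_{W,W'}:L(W')\to L(W)$ as follows. Choose presentations of the same length $\ell$. They give two ADM metrics which agree near $t=0$ and $t=\ell$. Join these by a path of ADM metrics which is constant near both ends of the cylinder. This path is a deformation, and we let $\Pi_{W,W'}$ be horizontal transport along it.

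The result does not depend on the path, since $F=0$ and the variables \eqref{eqn:ADM} range over a convex set. By Lemma \ref{lem:presentation}, two presentations of $W$ of length $\ell$ give metrics joined by a path $\psi_s^\ast g$, where $\psi_s$ is a compactly supported isotopy. Constant representatives are horizontal along this path because $a=0$. So $\Pi_{W,W'}$ does not depend on the presentations. A reparametrization of time which is a translation near both ends carries presentations to presentations and paths to paths. By covariance, $\Pi_{W,W'}$ is thus independent of $\ell$ too.

Presentations of composable strict bordisms can be concatenated. Together with Remark \ref{rem:theta}, this gives
\begin{flalign}\label{eqn:Pi}
\Pi_{W,W'}\,\Pi_{W',W''}\,=\,\Pi_{W,W''}\quad,\qquad
\Pi_{VW,VW'}(U_V\,U)\,=\,U_V\,\Pi_{W,W'}(U)\quad,
\end{flalign}
for strict $V$, $U_V\in L(V)$ and $U\in L(W')$. The analogous identity holds for composition on the right.
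\sk

Fix a marked object $o$. For each $x$, choose a strict marked bordism $Q_x:o\to x$ and an element $U_x\in L(Q_x)$. For strict $W:x\to y$, define
\begin{flalign}
Z(W)\,:=\,\Pi_{WQ_x,Q_y}(U_y)\;U_x^{-1}\,\in\,L(W)\quad.
\end{flalign}
If $V:y\to z$ is strict too, then \eqref{eqn:Pi} gives
\begin{flalign}
Z(V)\,Z(W)\,U_x\,=\,\Pi_{VWQ_x,VQ_y}\big(Z(V)\,U_y\big)\,=\,\Pi_{VWQ_x,Q_z}(U_z)\,=\,Z(VW)\,U_x\quad.
\end{flalign}
For an arbitrary marked bordism $W:x\to y$, choose any strict $V$ with source $y$ and put $Z(W):=Z(V)^{-1}Z(VW)$. Evaluating $Z(VWQ_x)$ in two ways shows that this equals $Z(WQ_x)Z(Q_x)^{-1}$, so it is independent of $V$. Given $W_2W_1$, use $V$ for both $W_2$ and $W_2W_1$, and use $VW_2$ for $W_1$. This yields $Z(W_2W_1)=Z(W_2)Z(W_1)$. Thus $Z$ is a lift.

Finally, let $W_p$ be a deformation of a strict marked bordism, supported in the open slab. Locally in $p$, one presentation serves for all $W_p$. By \eqref{eqn:Pi} and its right-hand analogue, $Z(W_p)=\Pi_{W_p,W_{p'}}(Z(W_{p'}))$. Hence $Z(W_p)$ is smooth and horizontal.
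\end{constr}

This leads to the first comparison result.

\begin{theo}\label{theo:bijection}
Construction \ref{constr:Z} induces a bijection between anomaly-free stress-energy tensors and equivalence classes of Schr\"odinger pictures.
\end{theo}
\begin{proof}
Let $Z$ and $Z'$ be lifts which are horizontal for the same $T$. Any two strict marked bordisms $x\to y$ are joined by a deformation. So the ratio $Z'(W)Z(W)^{-1}\in U(1)$ takes the same value $\lambda(x,y)$ on all of them. Functoriality gives $\lambda(x,y)=\lambda(o,y)\lambda(o,x)^{-1}$, and composing with strict bordisms extends this formula to all $W$. Hence $Z$ and $Z'$ are equivalent. In particular, the lift from Construction \ref{constr:Z} is equivalent to its relabelings, which are horizontal too. It is therefore a Schr\"odinger picture, and its class depends only on $T$.
\sk

Conversely, let $Z$ be a Schr\"odinger picture. Given $\omega\in\St_M$ and a test tensor $h$, choose Cauchy surfaces to the past and to the future of $\supp h$, and mark the bordism between them. Let $W_s$ be its deformation by $sh$, and define
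\begin{flalign}\label{eqn:TZ}
T_\omega(h)\,:=\,-\ii\,\big\langle Z(W_0)\Omega,\,\partial_sZ(W_s)\Omega\big\rangle\Big\vert_{s=0}\quad.
\end{flalign}
This does not change if $Z$ is replaced by an equivalent lift, hence it does not change under relabeling. After a relabeling, any two choices of $W_s$ are middle factors of one larger marked bordism, with outer factors independent of $s$. So \eqref{eqn:TZ} is independent of all choices.

Covariance follows, since the two Cauchy surfaces may be chosen in the image of a given Cauchy morphism. Smoothness follows by considering $g_p+sh_p$. The chain rule shows that $T_\omega$ is linear and that $\theta_Z=0$ for every deformation and every state. This proves the action principle and $F=0$. The metrics $\psi_s^\ast g$ all define the same marked bordism, so $a=0$. Finally, \eqref{eqn:TZ} is the only stress-energy tensor for which $Z$ is horizontal. The two constructions are thus mutually inverse.
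\end{proof}

We can now state and prove the main result.

\begin{theo}\label{theo:main}
Consider a smooth projective theory in dimension $m\geq2$.
\begin{itemize}
\item[(a)] It has a Schr\"odinger picture if and only if it has a stress-energy tensor and its anomaly polynomial $P\in I_m$ vanishes.
\item[(b)] If $m\not\equiv2\bmod4$, then it has a Schr\"odinger picture if and only if it has a stress-energy tensor. In this case every stress-energy tensor can be made anomaly-free by adding a state-independent local term.
\item[(c)] The equivalence classes of Schr\"odinger pictures, if there are any, form a torsor over the space $\{b\in\FF^{1,0}:\delta b=0,\ \iota b=0\}$.
\end{itemize}
\end{theo}
\begin{proof}
By Theorem \ref{theo:bijection}, a Schr\"odinger picture exists if and only if there is an anomaly-free stress-energy tensor. By Lemma \ref{lem:torsor}, this means that some $T$ exists and $[F+a]=0$ in $H^2(\FF)$. Now (a) and (b) follow from Theorem \ref{theo:cohomology}. Item (c) follows from Theorem \ref{theo:bijection} and Lemma \ref{lem:torsor}.
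\end{proof}

\begin{rem}\label{rem:parity}
The space in (c) contains the variations of all generally covariant local gravitational actions, such as the cosmological and Einstein-Hilbert terms. We also note a symmetry criterion. Suppose that $\Sigma$ has an orientation reversing diffeomorphism, and that $\Zb$, $\St$ and $T$ do not depend on the orientation of spacetime. Then neither do $F$ and $a$, so Theorem \ref{theo:cohomology} gives $P=0$ in every dimension.
\end{rem}

It remains to ask when the marking can be forgotten.

\begin{propo}\label{prop:descent}
A Schr\"odinger picture $Z$ determines a character $\chi:\pi_1\Diff(\Sigma)\to U(1)$. If $\chi$ is trivial, it also determines a class $c\in H^2(\pi_0\Diff(\Sigma);U(1))$. Both are trivial if and only if $Z$ is equivalent to the pullback of a functor $\Bord_\Sigma\to\Hilb$ lifting $\Zb$.
\end{propo}
\begin{proof}
A loop $\gamma$ in $\Diff(\Sigma)$ is a marking of the identity bordism of any marked object, and $Z$ sends this morphism to a phase $\chi(\gamma)$. These morphisms commute with all marked bordisms, because the paths $\mu_t\gamma_t$ and $\gamma_t\mu_t$ are homotopic. So $\chi$ is a character which does not depend on the object. If it is trivial, then $Z$ depends only on the underlying bordism $W$ and on $\phi_0,\phi_1$. We then write $Z(W,\phi_0,\phi_1)$.

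Let $\mathbf{M}$ be the groupoid with the same objects as $\Bord_\Sigma$ whose morphisms are the isotopy classes $[\mu]$ of diffeomorphisms $S_0\to S_1$. It is equivalent to the group $\pi_0\Diff(\Sigma)$. Timelike flows define a functor $\Bord_\Sigma\to\mathbf{M}$, which is full by Lemma \ref{lem:presentation}. Given $[\mu]$, choose $\phi_0,\phi_1$ such that $\phi_1^{-1}\mu\,\phi_0$ is isotopic to the identity. Let $\Lambda[\mu]$ be the set of functions $W\mapsto z\,Z(W,\phi_0,\phi_1)$, with $z\in U(1)$, on the bordisms over $[\mu]$.

Changing $\phi_0$ or $\phi_1$ by an isotopy multiplies these functions by a constant phase, by functoriality. Relabeling both does the same, by Definition \ref{def:Sch} (2). So the $U(1)$-torsor $\Lambda[\mu]$ is independent of choices. Composition of operators turns $\Lambda$ into a central extension of $\mathbf{M}$, and we let $c$ be its class.

A splitting $[\mu]\mapsto s_{[\mu]}$ of this extension gives the functor $W\mapsto s_{[\mu]}(W)$ on $\Bord_\Sigma$. Its pullback is horizontal, hence equivalent to $Z$. Conversely, if $Z$ is equivalent to a pullback, then $\chi$ is trivial and the functor on $\Bord_\Sigma$ splits $\Lambda$.
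\end{proof}

\begin{cor}\label{cor:4d}
Consider a smooth projective theory with a stress-energy tensor in $m=4$ dimensions. It lifts to a smooth functor $\Bord_\Sigma\to\Hilb$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Sigma=S^3$, and the Hilbert space of the Einstein universe $\bbR\times S^3$ contains an $SO(4)$-invariant ray.
\item[(b)] $\Sigma$ is hyperbolic, and its group of orientation preserving isometries is cyclic.
\end{itemize}
\end{cor}
\begin{proof}
Theorem \ref{theo:main} provides a Schr\"odinger picture $Z$. In case (a), $\Diff(S^3)\simeq SO(4)$ by \cite{Hatcher}, so only $\chi$ needs to be considered. A rotation $R$ defines the bordism $(\bbR\times S^3,R,\id)$ from the slice $t=0$ to itself, and a path of rotations from $\id$ to $R$ marks it. Hence $Z$ defines a representation of $\mathrm{Spin}(4)$, in which the kernel of $\mathrm{Spin}(4)\to SO(4)$ acts through $\chi$. The perfect group $\mathrm{Spin}(4)$ acts trivially on the invariant line, so $\chi$ is trivial.

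In case (b), $\Diff(\Sigma)$ is homotopy equivalent to the finite group of orientation preserving isometries \cite{Gabai}. Thus $\pi_1\Diff(\Sigma)=0$, and the group $H^2(\mathbb{Z}/n;U(1))$ is zero as well.
\end{proof}

\section{\label{sec:example}Free scalar and chiral quantum fields}
We illustrate the results with two examples. Nothing in the other sections depends on them.

\paragraph*{The free scalar field:} Consider the Klein-Gordon field $\Phi$ of \cite[Section 5]{BMS1} with positive mass. We call a state \emph{Gaussian} if it is pure, quasifree and Hadamard. We use the following standard facts, for $M\in\Cau_\Sigma$.
\begin{itemize}
\item[(K1)] Gaussian states exist and are preserved by Cauchy morphisms. They are vector states of a single irreducible Fock representation $\HH_M$, and no two of these vectors are orthogonal. Their two-point functions differ by smooth functions, on which the rays depend smoothly. If $\Omega$ is such a vector, then the vectors $\Phi(f)^\ast\Psi$, with $\Phi(f)\Omega=0$ and $\Psi$ a polynomial in the field applied to $\Omega$, span a dense subspace of $\Omega^\perp$. See \cite{Shale,Wald94,Verch,Gerard}.
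\item[(K2)] Point-splitting with the Hadamard parametrix defines a locally covariant Wick polynomial $T(h)$. It is a symmetric operator on an invariant domain which contains the Gaussian vectors. With a suitable real normalization, $\ii\,[T(h),\Phi(f)]$ is the derivative of the relative Cauchy evolution of $\Phi(f)$ in the direction $h$. See \cite{HW01,BFV}.
\item[(K3)] Let $\omega$ be Gaussian and consider a deformation. The two-point function of $\omega_p$ differs from the Hadamard parametrix of $g_p$ by a function which is jointly smooth in $p$ and the two points, near the diagonal. On $M^+\times M^+$ it differs from that of $\omega_{p_0}$, for fixed $p_0$, by a jointly smooth function. See \cite{HW02}. On a closed Cauchy surface this also follows from Duhamel's formula and the symbolic construction of Hadamard covariances in \cite[Chapter 11]{Gerard}, which depends smoothly on parameters.
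\end{itemize}

\begin{propo}\label{prop:KG}
The Gaussian states define a smooth projective theory, and the expectation values of $T(h)$ define a stress-energy tensor for it.
\end{propo}
\begin{proof}
By (K1) we are in the situation of Example \ref{ex:AQFT}. By (K1) and (K3), the ray $\Ub_p\omega$ is smooth in $p$ for every Gaussian $\omega$. Choose $U_p$ such that $U_p\Omega_0$ is smooth for one Gaussian vector $\Omega_0$. For any other Gaussian vector $\Omega$, the product $\langle U_p\Omega_0,U_p\Omega\rangle$ is a non-zero constant. This forces $U_p\Omega$ to be smooth as well. Covariance and smoothness of $T$ follow from (K2) and (K3).

It suffices to check the action principle at $s=0$ for a one-parameter deformation with tangent $h$, and we may normalize $U_0=1$. Put $D\Omega:=\partial_sU_s\Omega\vert_{s=0}$. If $\Phi(f)\Omega=0$, then $U_s\Phi(f)U_s^\ast$ annihilates $U_s\Omega$. Pairing this identity with a vector $\Psi$ as in (K1) and differentiating, we obtain from (K2) that
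\begin{flalign}
\big\langle\Phi(f)^\ast\Psi,\,D\Omega-\ii\,T(h)\Omega\big\rangle\,=\,0\quad.
\end{flalign}
Hence $D\Omega-\ii\,T(h)\Omega=z_\Omega\,\Omega$ with $z_\Omega\in\bbC$. Differentiating $\langle U_s\Omega,U_s\Omega'\rangle=\langle\Omega,\Omega'\rangle\neq0$ and using the symmetry of $T(h)$ gives $\overline{z_\Omega}+z_{\Omega'}=0$ for all Gaussian $\Omega,\Omega'$. So $\theta_U(\partial_s)=-\ii z_\Omega$ is independent of $\Omega$.
\end{proof}

By Theorem \ref{theo:main}, the free scalar field has a Schr\"odinger picture for every $\Sigma$ if $m\not\equiv2\bmod4$. By Remark \ref{rem:parity}, it has one in every dimension if $\Sigma$ admits an orientation reversing diffeomorphism. The ground state on the Einstein universe is rotation invariant. For $\Sigma=S^3$, Corollary \ref{cor:4d} therefore gives a functor $\Bord_{S^3}\to\Hilb$ which implements the algebra valued FFT of the free scalar field.

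\paragraph*{A chiral field:} Let $m=2$ and $\Sigma=S^1$. The right-moving null geodesics of $M\in\Cau_\Sigma$ form a circle, and Cauchy morphisms induce diffeomorphisms of these circles. Choose a parametrization $u$ of each circle. A unitary highest weight representation of the Virasoro algebra, with central charge $c_0>0$, integrates to a projective representation of $\Diff(S^1)$. This acts smoothly on the space of smooth vectors, with infinitesimal generator the Virasoro field $T(u)$ \cite{GW,TL}. We obtain a smooth projective theory, in which $\St_M$ consists of the smooth rays. See \cite{BGS} for the relation between chiral theories and AQFTs on $2$-dimensional spacetimes.
\sk

Write the metric locally as $g=-2e^{\varrho}\,\dd u\,\dd v$. At each point, express the Virasoro field in the coordinate which is an affine parameter on the left-moving null geodesic through this point. By the Schwarzian transformation law, this gives the covariant tensor
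\begin{flalign}
T_{uu}\,=\,T(u)+\kappa_1\,c_0\,\big(\partial_u^2\varrho-\tfrac12(\partial_u\varrho)^2\big)\quad.
\end{flalign}
Here and below the $\kappa_i$ are non-zero universal constants. A perturbation $h$ displaces the right-moving null geodesics by the vector field $\frac12\big(\int e^{-\varrho}h_{vv}\,\dd v\big)\,\partial_u$. Hence $T_\omega(h)=\kappa_2\int\omega(T_{uu})\,e^{-\varrho}h_{vv}\,\dd u\,\dd v$ is a stress-energy tensor.

\begin{propo}\label{prop:chiral}
This theory has $P\neq0$, so it has no Schr\"odinger picture.
\end{propo}
\begin{proof}
For $h=\Lie_\xi g$ we have $e^{-\varrho}h_{vv}=-2\,\partial_v\xi^u$. The scalar curvature $R$ is a multiple of $e^{-\varrho}\partial_u\partial_v\varrho$, so $\partial_vT_{uu}$ is a non-zero multiple of $c_0\,e^{\varrho}\partial_uR$. Integrating by parts gives
\begin{flalign}
a(\xi)\,=\,\kappa_3\,c_0\int\xi^u\,\partial_uR\;\vol\quad.
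\end{flalign}
This is invariant under constant rescalings of $g$. If $P=0$, then $a=-\iota b$ for some $b\in\FF^{1,0}$, and we may replace $b$ by its scale invariant coefficient $b_0$ from Lemma \ref{lem:expansion}. By that lemma, $b_0(h)$ is the integral of $h$ against a natural symmetric tensor which contains exactly two derivatives of $g$. In two dimensions, the only such tensors are the multiples of $R\,g^{-1}$. Thus $\iota b_0(\xi)$ is a multiple of $\int(\xi^u\partial_uR+\xi^v\partial_vR)\,\vol$, which cannot equal $-a(\xi)$ for all $g$ and $\xi$.
\end{proof}

\appendix
\section{\label{app:local}The cohomology of local functionals}
This appendix proves Theorem \ref{theo:cohomology}. A natural differential operator is said to have \emph{finite order} if it is a smooth function of the jets of its arguments up to some fixed order. Let $\FF_{\mathrm{fin}}\subseteq\FF$ be the subcomplex of integrals of such operators with values in $m$-forms.

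\paragraph{Reduction to finite order:} For $\eps>0$, define a cochain map $\sigma_\eps:\FF\to\FF$ by
\begin{flalign}
(\sigma_\eps w)_g(h_1,\dots,h_q;\xi)\,:=\,w_{g/\eps^2}(h_1/\eps^2,\dots,h_q/\eps^2;\xi)\quad.
\end{flalign}

\begin{lem}\label{lem:expansion}
For $w\in\FF^{q,r}$, the function $\eps^{m+r}\sigma_\eps w$ extends smoothly to $\eps=0$, jointly with any smooth family of metrics and arguments. Denote its Taylor series by $\sum_{j\geq-m-r}\eps^{j+m+r}\,w_j$. Then $w_j\in\FF_{\mathrm{fin}}$, and $w_j$ contains exactly $j+m+r$ derivatives of the metric and the arguments.
\end{lem}
\begin{proof}
Denote the arguments by $v_1,\dots,v_l$. By the support property, we may assume that they are supported in one chart. Choose $\rho,\chi\in C_{\mathrm c}^\infty(\bbR^m)$ supported in the unit ball, with $\int\rho=1$ and $\chi=1$ near $\supp\rho$. Since $w$ is continuous in $v_1$, we can insert
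\begin{flalign}
v_1\,=\,\int\eps^{-m}\,\rho\big((\,\cdot\,-y)/\eps\big)\,v_1\;\dd y
\end{flalign}
and take the integral outside. We then cut off the other arguments and pull back along $z\mapsto y+\eps z$. For small $\eps>0$, naturality gives
\begin{flalign}\label{eqn:blowup}
\eps^{m+r}\,(\sigma_\eps w)_g(v_1,\dots,v_l)\,=\,\int w_{g(y+\eps\,\cdot)}\big(\rho\,v_1(y+\eps\,\cdot),\,\chi\,v_2(y+\eps\,\cdot),\dots,\chi\,v_l(y+\eps\,\cdot)\big)\,\dd y\quad.
\end{flalign}
On the right, $w$ is evaluated on the unit ball, and $g(y+\eps\,\cdot)$ and $v_i(y+\eps\,\cdot)$ denote the tensors with these component functions. They form a smooth family in $(y,\eps)$, also at $\eps=0$, and the integrand has compact support in $y$. This proves the first claim.

Write each of these tensors as its Taylor polynomial of order $n$ in $\eps$ plus $\eps^{n+1}$ times a smooth remainder. Treating the factor $\eps^{n+1}$ as an independent parameter, we see that dropping the remainders changes the integrand by $O(\eps^{n+1})$. What is left is a fixed smooth function of the finitely many variables $\eps^{|I|}\partial_Ig(y)$ and $\eps^{|I|}\partial_Iv_i(y)$, multilinear in the latter. Its coefficient of $\eps^n$ is thus a polynomial with $n$ derivatives in total, whose coefficients are smooth functions of $g(y)$.

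Integrate by parts until $v_1$ carries no derivatives. The resulting density is uniquely determined by the functional $w_j$, where $j=n-m-r$. Since $w_j$ is natural, so is this density.
\end{proof}

The maps $w\mapsto w_j$ commute with $\delta$ and $\iota$. From $\sigma_\eps\sigma_{\eps'}=\sigma_{\eps\eps'}$ we get $\sigma_\eps w_j=\eps^jw_j$. We write $w^{\leq0}:=\sum_{j\leq0}w_j$.

\begin{lem}\label{lem:truncation}
The cochain map $w\mapsto w^{\leq0}$ induces an injection $H^2(\FF)\to H^2(\FF_{\mathrm{fin}})$.
\end{lem}
\begin{proof}
It suffices to show that, for every $2$-cocycle $w$, the cocycle $F'+a':=w-w^{\leq0}$ is exact in $\FF$. By Lemma \ref{lem:expansion}, $\sigma_\eps(F'+a')$ is smooth on $0\leq\eps\leq1$ and vanishes at $\eps=0$.

Define $e\in\FF^{1,0}$ by $e_g(h):=F'_g(\chi g,h)$, where $\chi$ is any cutoff equal to $1$ near $\supp h$. Let $E$ be the generator of the rescaling $(g,h_i)\mapsto(sg,sh_i)$. Cartan's formula and $\delta F'=0$ give $EF'=\delta e$. The relation $\delta a'=\iota F'$ gives $Ea'=-\iota e$. Since $\eps\,\partial_\eps\sigma_\eps=-2\,\sigma_\eps E$, we obtain
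\begin{flalign}
F'+a'\,=\,\int_0^1\partial_\eps\,\sigma_\eps(F'+a')\,\dd\eps\,=\,(\delta-\iota)\Big(-2\int_0^1\sigma_\eps e\;\frac{\dd\eps}{\eps}\Big)\quad.
\end{flalign}
The integrand $\eps^{-1}(\sigma_\eps e)(h)=\eps^{-1}(\sigma_\eps F')(\chi g,h)$ is smooth up to $\eps=0$, jointly with parameters. Hence the integral is a local functional.
\end{proof}

\paragraph{The descent complex:} Let $\CC^{p,q,r}$ be the space of natural differential operators of finite order which take a Lorentzian metric, $q$ symmetric tensors and a vector field $\xi$ to a $p$-form. They are alternating multilinear in the tensors and homogeneous polynomials of degree $r$ in $\xi$. We allow $q=r=0$, and we use the total degree $p+q+2r$.
\sk

Equivalently, let $J$ be the infinite jet bundle of time-oriented Lorentzian metrics on $\bbR^m$. An element of $\CC^{p,q,r}$ is a diffeomorphism equivariant polynomial map $\xi\mapsto\alpha(\xi)$ to forms on $J$ of horizontal degree $p$ and vertical degree $q$. The de Rham differential of $J$ splits as $\dd+\delta$. The vector field $X_\xi$ by which $\xi$ acts on $J$ is the vertical field given by $\Lie_\xi g$ minus the total lift of $\xi$. Equivariance implies $\Lie_{X_\xi}\alpha(\xi)=0$. Thus $\CC=\bigoplus\CC^{p,q,r}$ is a cochain complex, with the Cartan differential
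\begin{flalign}
D\,:=\,\dd+\delta-\iota_{X_\xi}\quad.
\end{flalign}

\begin{lem}\label{lem:descent}
There is a canonical isomorphism $H^2(\FF_{\mathrm{fin}})\cong H^{m+2}(\CC)$.
\end{lem}
\begin{proof}
Let $\CC_+$ be the subcomplex with $q+r\geq1$. The quotient $\CC/\CC_+$ lives in degrees $\leq m$, so $H^{m+2}(\CC_+)\cong H^{m+2}(\CC)$. Integration of the component with $p=m$ is a cochain map $\CC_+\to\FF_{\mathrm{fin}}$ of degree $-m$, if vertical factors are written first. Filter both sides by $q+2r$. This filtration is finite in each degree, and the associated graded differentials are $\dd$ and $0$. It therefore suffices to prove that
\begin{flalign}
0\longrightarrow\CC^{0,q,r}\stackrel{\dd}{\longrightarrow}\cdots\stackrel{\dd}{\longrightarrow}\CC^{m,q,r}\stackrel{\int}{\longrightarrow}\FF_{\mathrm{fin}}^{q,r}\longrightarrow0
\end{flalign}
is exact for $q+r\geq1$. We polarize in $\xi$ and ignore the symmetry conditions, which can be restored by averaging. So we consider operators that are multilinear in $l=q+r$ arguments.

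For $p=m$, covariant integration by parts removes all derivatives from the first argument, modulo the image of $\dd$. If the integral vanishes identically, then so does the remaining operator.

For $p<m$, write the operator in terms of symmetrized covariant derivatives of the arguments. Its leading symbol is a homogeneous polynomial in covectors $\zeta_1,\dots,\zeta_l$, with natural tensors as coefficients. On leading symbols, $\dd$ acts as $\zeta\wedge$, where $\zeta=\zeta_1+\cdots+\zeta_l$. Use $\zeta,\zeta_2,\dots,\zeta_l$ as variables and put $\mathsf{k}:=\sum_b\iota_{\partial_b}\,\partial/\partial\zeta_{(b)}$, where the $\zeta_{(b)}$ are the components of $\zeta$. This operator preserves naturality, and
\begin{flalign}
\mathsf{k}\circ(\zeta\wedge)+(\zeta\wedge)\circ\mathsf{k}\,=\,\deg_\zeta+m-p
\end{flalign}
is invertible. Hence the leading symbol of a $\dd$-closed operator is that of a $\dd$-exact natural operator. Induction on the order completes the proof.
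\end{proof}

\begin{lem}\label{lem:Weil}
There is a canonical isomorphism $H^\ast(\CC)\cong(\mathrm{Sym}\,\gg^\ast)^G$, where $\gg^\ast$ has degree $2$.
\end{lem}
\begin{proof}
Let $\NN\subset J$ be the set of jets at $0\in\bbR^m$ of metrics in normal coordinates, with the standard time-orientation. It is defined by $g_{ab}(x)\,x^b=\eta_{ab}\,x^b$. So it is an affine space on which $G$ acts, fixing the point $\eta$. Choose a $G$-invariant complement $\mm$ to $\gg$ in the space of formal vector fields at $0$.

Normal coordinates exist, are unique up to $G$, and their finite jets depend smoothly on finite jets of the metric. This has two consequences. An element of $\CC$ is the same as a $G$-equivariant choice of its values at the points of $\NN$. Moreover, $T_nJ=T_n\NN\oplus\{X_\xi(n):\xi\in\mm\}$ for all $n\in\NN$. Hence $\CC$ is the space of $G$-invariant elements of finite order in
\begin{flalign}
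\Omega(\NN)\otimes\Lambda\,\mm^\ast\otimes\mathrm{Sym}\,\mm^\ast\otimes\mathrm{Sym}\,\gg^\ast\quad.
\end{flalign}
Restricting forms to $\NN$ and $\xi$ to $\gg$ is a surjective cochain map onto the Cartan complex $(\Omega(\NN)\otimes\mathrm{Sym}\,\gg^\ast)^G$. Its kernel consists of the terms of positive degree $n_\mm$ in $\Lambda\,\mm^\ast\otimes\mathrm{Sym}\,\mm^\ast$, where every generator counts once.

Filter the kernel by the form degree plus $r$. The associated graded differential is $-\iota_{X_\xi}$. The operator $\iota_{X_\xi}$ is the sum of a contraction on $\Omega(\NN)$, coming from the $\gg$-component of $\xi$, and of the contraction with the Euler field on the algebra $\Lambda\,\mm^\ast\otimes\mathrm{Sym}\,\mm^\ast$ of polynomial forms on $\mm$. The de Rham differential $\dd_\mm$ of this algebra is $G$-equivariant, preserves finite order and satisfies
\begin{flalign}
\dd_\mm\,\iota_{X_\xi}+\iota_{X_\xi}\,\dd_\mm\,=\,n_\mm\quad.
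\end{flalign}
So the associated graded of the kernel is acyclic. The filtration is finite in each degree, hence the kernel is acyclic too.

Finally, the linear contraction of $\NN$ to $\eta$ is $G$-equivariant. Its Poincar\'e homotopy operator preserves finite order and anticommutes with $\iota_{X_\xi}$ for $\xi\in\gg$. Thus evaluation at $\eta$ is a quasi-isomorphism from the Cartan complex to $(\mathrm{Sym}\,\gg^\ast)^G$.
\end{proof}

\paragraph{Conclusion:} Lemmas \ref{lem:truncation}, \ref{lem:descent} and \ref{lem:Weil} give the injection $P:H^2(\FF)\to I_m$. For odd $m$ its target is zero, because $(\mathrm{Sym}\,\gg^\ast)^G$ lives in even degrees.

Let $m$ be even. Since $G$ is connected, its invariant polynomials are real forms of those of $\mathfrak{so}(m,\bbC)$. These are generated by the traces of even powers and by the Pfaffian, which has degree $m/2$ and whose square is a polynomial in the traces. A product of traces has even degree, so it cannot supplement the Pfaffian to degree $\frac m2+1$. Therefore $I_m$ is spanned by products of traces of even powers, and it is non-zero precisely when $\frac m2+1$ is even.

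Reversing orientations acts on $\CC$ and on $\FF$, and the integration map anticommutes with this action. On $(\mathrm{Sym}\,\gg^\ast)^G$ it acts through conjugation by a spatial reflection, which fixes all traces. So $P$ changes sign. This completes the proof of Theorem \ref{theo:cohomology}.

\begin{thebibliography}{99}\small
\bibitem{AGW} L.~Alvarez-Gaum\'e and E.~Witten, ``Gravitational anomalies,'' Nucl.\ Phys.\ B \textbf{234}, 269 (1984).
\bibitem{Anderson} I.~M.~Anderson, ``Natural variational principles on Riemannian manifolds,'' Ann.\ Math.\ \textbf{120}, 329 (1984).
\bibitem{Atiyah} M.~Atiyah, ``Topological quantum field theories,'' Publ.\ Math.\ IH\'ES \textbf{68}, 175 (1988).
\bibitem{BZ} W.~A.~Bardeen and B.~Zumino, ``Consistent and covariant anomalies in gauge and gravitational theories,'' Nucl.\ Phys.\ B \textbf{244}, 421 (1984).
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, ``Local BRST cohomology in Einstein-Yang-Mills theory,'' Nucl.\ Phys.\ B \textbf{455}, 357 (1995).
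\bibitem{BGS} M.~Benini, L.~Giorgetti and A.~Schenkel, ``A skeletal model for 2d conformal AQFTs,'' Commun.\ Math.\ Phys.\ \textbf{395}, 269 (2022).
\bibitem{BS05} A.~N.~Bernal and M.~S\'anchez, ``Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes,'' Commun.\ Math.\ Phys.\ \textbf{257}, 43 (2005).
\bibitem{BS06} A.~N.~Bernal and M.~S\'anchez, ``Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions,'' Lett.\ Math.\ Phys.\ \textbf{77}, 183 (2006).
\bibitem{BDK} F.~Brandt, N.~Dragon and M.~Kreuzer, ``The gravitational anomalies,'' Nucl.\ Phys.\ B \textbf{340}, 187 (1990).
\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, ``The generally covariant locality principle: A new paradigm for local quantum field theory,'' Commun.\ Math.\ Phys.\ \textbf{237}, 31 (2003).
\bibitem{BF} D.~Buchholz and K.~Fredenhagen, ``Dynamical $C^\ast$-algebras and kinetic perturbations,'' Ann.\ Henri Poincar\'e \textbf{22}, 1001 (2021).
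\bibitem{BMS1} S.~Bunk, J.~MacManus and A.~Schenkel, ``Lorentzian bordisms in algebraic quantum field theory,'' arXiv:2308.01026.
\bibitem{BMS2} S.~Bunk, J.~MacManus and A.~Schenkel, ``An equivalence theorem for algebraic and functorial QFT,'' arXiv:2504.15759.
\bibitem{Ferreiro} R.~Ferreiro P\'erez, ``Local anomalies and local equivariant cohomology,'' Commun.\ Math.\ Phys.\ \textbf{286}, 445 (2009).
\bibitem{Fewster} C.~J.~Fewster, ``The split property for locally covariant quantum field theories in curved spacetime,'' arXiv:1501.02682.
\bibitem{FV} C.~J.~Fewster and R.~Verch, ``Dynamical locality and covariance: What makes a physical theory the same in all spacetimes?,'' Ann.\ Henri Poincar\'e \textbf{13}, 1613 (2012).
\bibitem{Freed} D.~S.~Freed, ``What is an anomaly?,'' arXiv:2307.08147.
\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, ``Singularity structure of the two-point function in quantum field theory in curved spacetime, II,'' Ann.\ Phys.\ \textbf{136}, 243 (1981).
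\bibitem{Gabai} D.~Gabai, ``The Smale conjecture for hyperbolic 3-manifolds,'' J.\ Differential Geom.\ \textbf{58}, 113 (2001).
\bibitem{Gerard} C.~G\'erard, \emph{Microlocal Analysis of Quantum Fields on Curved Spacetimes}, European Mathematical Society (2019).
\bibitem{GW} R.~Goodman and N.~R.~Wallach, ``Projective unitary positive-energy representations of $\Diff(S^1)$,'' J.\ Funct.\ Anal.\ \textbf{63}, 299 (1985).
\bibitem{HK} R.~Haag and D.~Kastler, ``An algebraic approach to quantum field theory,'' J.\ Math.\ Phys.\ \textbf{5}, 848 (1964).
\bibitem{Hatcher} A.~Hatcher, ``A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$,'' Ann.\ Math.\ \textbf{117}, 553 (1983).
\bibitem{HW01} S.~Hollands and R.~M.~Wald, ``Local Wick polynomials and time ordered products of quantum fields in curved spacetime,'' Commun.\ Math.\ Phys.\ \textbf{223}, 289 (2001).
\bibitem{HW02} S.~Hollands and R.~M.~Wald, ``Existence of local covariant time ordered products of quantum fields in curved spacetime,'' Commun.\ Math.\ Phys.\ \textbf{231}, 309 (2002).
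\bibitem{HW05} S.~Hollands and R.~M.~Wald, ``Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes,'' Rev.\ Math.\ Phys.\ \textbf{17}, 227 (2005).
\bibitem{JF} T.~Johnson-Freyd, ``Heisenberg-picture quantum field theory,'' arXiv:1508.05908.
\bibitem{KhM} I.~Khavkine and V.~Moretti, ``Analytic dependence is an unnecessary requirement in renormalization of locally covariant QFT,'' Commun.\ Math.\ Phys.\ \textbf{344}, 581 (2016).
\bibitem{KS} M.~Kontsevich and G.~Segal, ``Wick rotation and the positivity of energy in quantum field theory,'' Q.\ J.\ Math.\ \textbf{72}, 673 (2021).
\bibitem{KM} A.~Kriegl and P.~W.~Michor, \emph{The Convenient Setting of Global Analysis}, American Mathematical Society (1997).
\bibitem{Palais} R.~S.~Palais, ``Extending diffeomorphisms,'' Proc.\ Amer.\ Math.\ Soc.\ \textbf{11}, 274 (1960).
\bibitem{Schreiber} U.~Schreiber, ``AQFT from $n$-functorial QFT,'' Commun.\ Math.\ Phys.\ \textbf{291}, 357 (2009).
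\bibitem{Segal} G.~Segal, ``The definition of conformal field theory,'' in \emph{Topology, Geometry and Quantum Field Theory}, Cambridge University Press (2004).
\bibitem{Shale} D.~Shale, ``Linear symmetries of free boson fields,'' Trans.\ Amer.\ Math.\ Soc.\ \textbf{103}, 149 (1962).
\bibitem{TL} V.~Toledano Laredo, ``Integrating unitary representations of infinite-dimensional Lie groups,'' J.\ Funct.\ Anal.\ \textbf{161}, 478 (1999).
\bibitem{TV} C.~G.~Torre and M.~Varadarajan, ``Functional evolution of free quantum fields,'' Class.\ Quantum Grav.\ \textbf{16}, 2651 (1999).
\bibitem{Verch} R.~Verch, ``Local definiteness, primarity and quasiequivalence of quasifree Hadamard quantum states in curved spacetime,'' Commun.\ Math.\ Phys.\ \textbf{160}, 507 (1994).
\bibitem{Wald77} R.~M.~Wald, ``The back reaction effect in particle creation in curved spacetime,'' Commun.\ Math.\ Phys.\ \textbf{54}, 1 (1977).
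\bibitem{Wald94} R.~M.~Wald, \emph{Quantum Field Theory in Curved Spacetime and Black Hole Thermodynamics}, University of Chicago Press (1994).
\bibitem{Zahn} J.~Zahn, ``Locally covariant charged fields and background independence,'' Rev.\ Math.\ Phys.\ \textbf{27}, 1550017 (2015).
\end{thebibliography}

\end{document}
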